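\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{times}

\begin{document}

\title{Exact correlations at all distances and times\\
in the supersymmetric XYZ chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fendley and Hagendorf conjectured a simple formula for the spontaneous
magnetization of the XYZ chain with $J_xJ_y+J_yJ_z+J_xJ_z=0$. We show
that behind this formula lies a family of identities that are exact on a
finite lattice. There is a complex combination of the three spin
components whose ground-state correlators, of any order, depend on
neither positions nor times. In particular, a fixed linear combination
of the three dynamical two-spin correlators equals the square of the
spontaneous magnetization at every distance, every time and every odd
length. Similar identities hold for an open chain of any length and for
the eight-vertex model. The proofs are elementary, and use a product
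basis in which the Hamiltonian is block triangular. As an application we
obtain the conjectured magnetization, with a bound on its finite-size
corrections.
\end{abstract}

\bigskip

The spontaneous magnetization of the two-dimensional Ising model is
famous for being much simpler than its derivation \cite{Yang}. Its
square is the long-distance limit of the two-spin correlator, but the
simplicity appears only in that limit. At finite separation the
correlator is a determinant whose size grows with the distance
\cite{McCoyWu}. Without free fermions the situation is worse. The
correlators of the XYZ chain and the eight-vertex model have integral
and algebraic representations \cite{LP,BJMST}, but these too grow in
complexity with the number of sites involved.

There is one line of couplings where the order parameter of the XYZ
chain is as simple as that of the Ising model. From the series
expansions of short chains, Fendley and Hagendorf \cite{FH} conjectured
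that on this line the spontaneous magnetization is
\begin{equation}
\mu(s)=3\left(\frac{1-s^2}{9-s^2}\right)^{1/2},\qquad |s|<1,
\label{mu}
\end{equation}
where $s$ is the coupling defined in (\ref{Js}) below. They compared
this with the Baxter--Kelland formula \cite{BK,JMN} and found agreement
to high order. They also observed that the magnetization is {\em scale
free}: on $L$ sites, its Taylor coefficients agree with those of
(\ref{mu}) through order $s^{L}$.

In this paper we prove that no limit is needed to see (\ref{mu}). Let
$C_\alpha(r,t)=\langle\sigma^\alpha_{j+r}(t)\sigma^\alpha_j\rangle$ be
the ground-state correlators of the periodic chain. Then
\begin{equation}
C_z(r,t)+\frac{s(1-s)}{3+s}\,C_x(r,t)-\frac{s(1+s)}{3-s}\,C_y(r,t)
=\frac{9(1-s^2)}{9-s^2}
\label{two}
\end{equation}
for {\em every} distance $r$, {\em every} time $t$ and {\em every} odd
length. This is the two-point case of our main result (\ref{main}),
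which covers any number of operators. We use the same result to prove
(\ref{mu}) and the scale-free property, and then extend it to an open
chain and to the eight-vertex model.

The motivation comes from supersymmetry. The scaling limit on this line
is a field theory with ${\cal N}=(2,2)$ supersymmetry. Such theories
contain a {\em chiral ring} of operators whose correlators do not depend
on where the operators are placed \cite{LVW,CV}. Here the ring is
generated by one operator $X$, which in the massive theory can be
normalized so that $X^2=1$. The chain has a lattice supersymmetry as
well \cite{HF}. However, its supercharges change the number of sites
and act only at one value of the momentum, so the field-theory argument
does not apply to operators at fixed sites. We show by a different
method that $X$ nevertheless has an exact lattice counterpart.

We work with the Hamiltonian
\begin{equation}
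H=\sum_{j=1}^{L}\ \sum_{\alpha=x,y,z}
J_\alpha\left(1-\sigma^\alpha_j\sigma^\alpha_{j+1}\right).
\label{H}
\end{equation}
Until further notice the chain is periodic and $L\ge3$ is odd. As in
ref.\ \cite{FH}, the line $J_xJ_y+J_yJ_z+J_xJ_z=0$ is parametrized by
\begin{equation}
J_x=2s(s-3),\qquad J_y=2s(s+3),\qquad J_z=9-s^2,
\label{Js}
\end{equation}
with $s$ real. The operators $\tau^\alpha=\prod_j\sigma^\alpha_j$
commute with $H$ and anticommute with each other, so all levels come in
doublets.

Much is known about this chain. Baxter found that its ground-state
energy per site vanishes as $L\to\infty$ \cite{Baxter72}. Stroganov
conjectured that for odd $L$ there is a doublet of energy exactly zero
\cite{Stroganov}, and Hagendorf and Li\'enardy proved this and showed
that it forms the ground states \cite{HL1}. Components and norms of
these states have been related to special polynomials and to the
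Painlev\'e VI equation \cite{BM,RS,ZJ}. The closest result to ours is
that of Hagendorf and Rosengren \cite{HR}. They express the equal-time
nearest-neighbor correlators at finite $L$ through Painlev\'e VI tau
functions, under a technical assumption on the $Q$-operator. We know of
no earlier result of the type (\ref{two}) for general $r$ and $t$. Our
proofs use neither the Bethe ansatz nor elliptic functions.

To state the main result, let $s\ne0,\pm1,\pm3$, so that the $J_\alpha$
are distinct and non-zero. Throughout, $(\alpha,\beta,\gamma)$ is a
cyclic permutation of $(x,y,z)$ when the three appear together. Define
\begin{equation}
X=\sum_\alpha n_\alpha\sigma^\alpha,\qquad
n_\alpha^2=\frac{J_\alpha^2}{(J_\alpha-J_\beta)(J_\alpha-J_\gamma)},
\label{X}
\end{equation}
with any choice of square roots. Explicitly,
\begin{equation}
n_x^2=\frac{s(3-s)}{9(1+s)},\qquad
n_y^2=-\frac{s(3+s)}{9(1-s)},\qquad
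n_z^2=\frac{9-s^2}{9(1-s^2)}.
\label{ns}
\end{equation}
One of these is always negative, so $X$ is not Hermitian. Let $P$ be the
projector onto the ground states, and let
$X_j(t)=e^{iHt}X_je^{-iHt}$. We prove that {\em for any sites
$j_1,\dots,j_k$ and any complex times $t_1,\dots,t_k$,}
\begin{equation}
P\,X_{j_1}(t_1)X_{j_2}(t_2)\cdots X_{j_k}(t_k)\,P=
\begin{cases}
P & k\ \text{even},\\
PX_1P & k\ \text{odd}.
\end{cases}
\label{main}
\end{equation}
The proof has three steps. We rewrite $H$ in the eigenbasis of $X$, show
that it is block triangular there, and identify the ground states with
one of the blocks.

The first step is a short computation. Put $e_1=J_x+J_y+J_z$ and
$e_3=J_xJ_yJ_z$. The $J_\alpha$ are the roots of
$\chi(u)=u^3-e_1u^2-e_3$, and $n_\alpha^2=J_\alpha^2/\chi'(J_\alpha)$.
Therefore
\begin{equation}
\frac{e_3}{J_\alpha^2}=J_\alpha-e_1,\qquad
n_\alpha^2\,(3J_\alpha-2e_1)=J_\alpha .
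\label{roots}
\end{equation}
Expanding $u^{m+2}/\chi(u)$ at large $u$ gives the sums of its residues,
\begin{equation}
\sum_\alpha n_\alpha^2J_\alpha^{\,m}=0,\ 0,\ 1,\ e_1,\ e_1^2
\qquad\text{for}\quad m=-2,\,-1,\,0,\,1,\,2.
\label{sums}
\end{equation}
We introduce two companions of $X$,
$$
Y=\sum_\alpha (J_\alpha-e_1)\,n_\alpha\sigma^\alpha,\qquad
N=\sum_\alpha \frac{n_\alpha}{J_\alpha}\,\sigma^\alpha .
$$
By (\ref{sums}), the three operators obey
\begin{equation}
X^2=1,\qquad Y^2=N^2=\{X,Y\}=\{X,N\}=0,\qquad \{Y,N\}=2.
\label{ladder}
\end{equation}
Thus $Y$ and $N$ are ladder operators between the two eigenvectors
$|\pm\rangle$ of $X$. Reversing the signs of all the $n_\alpha$ does not
affect (\ref{main}), so we may assume that $Y$ lowers. We normalize the
eigenvectors so that
$$
X|\pm\rangle=\pm|\pm\rangle,\qquad Y|+\rangle=|-\rangle,\qquad
N|-\rangle=2|+\rangle,\qquad Y|-\rangle=N|+\rangle=0 .
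$$

The interaction on a bond now takes the form
\begin{equation}
\sum_\alpha J_\alpha\,\sigma^\alpha\otimes\sigma^\alpha
=e_1\,X\otimes X+Y\otimes X+X\otimes Y+e_3\,N\otimes N .
\label{bond}
\end{equation}
Indeed, the coefficient of $\sigma^\alpha\otimes\sigma^\beta$ on the
right is $n_\alpha n_\beta[J_\alpha+J_\beta-e_1+e_3/(J_\alpha J_\beta)]$.
It vanishes for $\alpha\neq\beta$, and equals $J_\alpha$ for
$\alpha=\beta$ by (\ref{roots}). Summing over the bonds gives
\begin{equation}
H=\sum_{j=1}^L\Big[e_1(1-X_jX_{j+1})-Y_j(X_{j-1}+X_{j+1})
-e_3\,N_jN_{j+1}\Big].
\label{HX}
\end{equation}
We label the product states $|w\rangle=|w_1\rangle\otimes\cdots\otimes
|w_L\rangle$ by words $w$ in the letters $\pm$. This basis is not
orthogonal, and we write $O_{w'w}$ for the coefficient of $|w'\rangle$
in $O|w\rangle$. The first term of (\ref{HX}) is diagonal. The second
lowers a spin only if its two neighbors agree. Hence $H$ changes a word
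only by the moves
\begin{equation}
{+}{+}{+}\ \to\ {+}{-}{+},\qquad\quad
{-}{+}{-}\ \to\ {-}{-}{-},\qquad\quad
{-}{-}\ \to\ {+}{+}.
\label{moves}
\end{equation}

The second step is to find a quantity that these moves never decrease.
We let the letters act on an integer height $h$ by
\begin{equation}
f_\pm(h)=
\begin{cases}
h\mp1 & \text{if $h$ is a multiple of 3},\\
h\pm1 & \text{otherwise}.
\end{cases}
\label{f}
\end{equation}
To a word $v=v_1\cdots v_m$ we assign the map
$F_v=f_{v_m}\circ\cdots\circ f_{v_1}$. The maps $f_\pm$, and so all the
$F_v$, commute with $h\to h+3$. They are also {\em monotone}, in the
sense that $F_v(h)\le F_v(h')$ whenever $h\le h'$ and $h'-h$ is even.
For the shortest words we have
\begin{equation}
\begin{array}{c|cc|cc|cc|c}
v & {+}{+}{+} & {+}{-}{+} & {-}{+}{-} & {-}{-}{-} & {-}{-} & {+}{+}
& {+}{-}\\ \hline
F_v(0) & -1 & -1 & 1 & 1 & 0 & 0 & -2\\
F_v(1) & 2 & 2 & -2 & 0 & 1 & 3 & 1\\
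F_v(2) & 3 & 5 & 1 & 1 & 0 & 2 & 4
\end{array}
\label{table}
\end{equation}
Each move $v\to v'$ in (\ref{moves}) therefore obeys $F_{v'}\ge F_v$ at
every height.

Going around the chain many times defines the winding number of a word
of length $L$,
\begin{equation}
D(w)=\lim_{k\to\infty}\frac{(F_w)^k(h)}{3k}.
\label{D}
\end{equation}
The limit exists because the orbit of $h$ is eventually periodic modulo
3. It is independent of $h$, because by monotonicity any orbit is
trapped between two translates of any other. It is unchanged by a cyclic
shift of $w$, which merely starts the same sequence of steps at a
different site.

The winding number has the two properties that we need. First, suppose
that $w'$ arises from $w$ by replacing a block $v$ by a block $v'$ of
the same length, with $F_{v'}\ge F_v$. Monotonicity gives
$(F_{w'})^k\ge(F_w)^k$ for all $k$, and so
\begin{equation}
D(w')\ge D(w).
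\label{mono}
\end{equation}
Second, {\em $D(w)=0$ only for the two constant words.} These do have
$D=0$, since $F_{++}(0)=F_{--}(0)=0$. Any other word can be shifted
cyclically so that it ends in ${+}{-}$. The last column of (\ref{table})
then shows that $F_w$ takes only values equal to 1 modulo 3. Thus
$F_w(1)=1+3D(w)$ with $D(w)$ an integer. Every step changes the parity
of the height and $L$ is odd, so this integer is odd.

Now let ${\cal A}$ be the algebra of operators that never lower the
winding number, meaning that $O_{w'w}=0$ whenever $D(w')<D(w)$. These
are block-triangular matrices. We denote by $\phi(O)$ the $2\times2$
diagonal block with $D=0$, so that $\phi(OO')=\phi(O)\phi(O')$. Both
$X_j$ and $H$ belong to ${\cal A}$, the latter by (\ref{mono}). The
diagonal term of (\ref{HX}) vanishes on a constant word, and no move
turns one constant word into the other. Hence
\begin{equation}
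\phi(H)=0,\qquad \phi(X_j)=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\label{phi}
\end{equation}
In particular zero is an eigenvalue of $H$. By continuity this is true
for every real $s$.

The third step begins by checking that the zero-energy states are the
ground states, which recovers the result of ref.\ \cite{HL1}. In the
$\sigma^z$ basis the non-zero off-diagonal elements of $H$ are $-4s^2$
and $12s$, and they connect all states with the same $\tau^z$. For $s<0$
the Perron--Frobenius theorem therefore gives a unique ground state with
positive components in each sector $\tau^z=\pm1$. A rotation by $\pi/2$
about the $z$ axis sends $s\to-s$, and so the lowest level is a single
doublet for $s>0$ too. The same is obvious at $s=0$, where its energy is
zero. The set of $s$ for which the lowest energy is zero is closed. It
is also open, since the lowest doublet is isolated and zero always stays
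in the spectrum. This set is thus the whole real line.

It follows that $P$ has rank two and is a polynomial in $H$ with
constant term 1. Consequently $P\in{\cal A}$ and $\phi(P)=1$. The
diagonal blocks of $P$ are idempotents whose ranks add up to two, so all
the other ones vanish. Let $V_{\ge}$ and $V_>$ be the invariant
subspaces spanned by the words with $D\ge0$ and $D>0$. On $V_>$, and on
the quotient of the Hilbert space by $V_\ge$, $P$ acts as an idempotent
of trace zero, and so as zero. In other words, $P$ annihilates $V_>$ and
its range lies in $V_\ge$. An operator $O\in{\cal A}$ with $\phi(O)=0$
maps $V_\ge$ into $V_>$. We conclude that
\begin{equation}
O\in{\cal A},\quad\phi(O)=0\qquad\Longrightarrow\qquad POP=0.
\label{null}
\end{equation}
Applying this to $O(1-P)O'$ shows that ground-state matrix elements
factorize:
\begin{equation}
P\,OO'P=(POP)(PO'P)\qquad\text{for all }O,O'\in{\cal A}.
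\label{ring}
\end{equation}
Finally, $X_j(t)\in{\cal A}$, and by (\ref{phi}) its block
$\phi(X_j(t))=\phi(X_1)$ squares to 1. The product in (\ref{main})
therefore has the same block as $1$ for even $k$, and as $X_1$ for odd
$k$. By (\ref{null}), this proves (\ref{main}).

We now translate this into statements about the spins themselves. The
operator $\sigma^\alpha_{j+r}(t)\sigma^\alpha_j$ commutes with
$\tau^x,\tau^y,\tau^z$. It thus acts on the doublet as a number, which
is $C_\alpha(r,t)$. For $\alpha\ne\beta$, the operator
$\sigma^\alpha_{j+r}(t)\sigma^\beta_j$ anticommutes with $\tau^\alpha$,
and so has no trace on the doublet. In the same way,
$P\sigma^\alpha_jP=M_\alpha\tau^\alpha P$ for real numbers $M_\alpha$
independent of $j$, with $|M_\alpha|\le1$. Here $M_z$ is the
magnetization of the ground state with an even number of down spins,
the quantity studied in ref.\ \cite{FH}. The trace of (\ref{main}) for
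$k=2$, and the relation $(PX_1P)^2=P$ that follows from (\ref{ring}),
give
\begin{equation}
\sum_\alpha n_\alpha^2\,C_\alpha(r,t)=1,\qquad\quad
\sum_\alpha n_\alpha^2\,M_\alpha^2=1 .
\label{rules}
\end{equation}
Dividing the first by $n_z^2$ yields (\ref{two}), which extends by
continuity to all $s\neq\pm3$. The smallest chain provides a check. For
$L=3$ one ground state is
$|{\uparrow\uparrow\uparrow}\rangle-\frac s3(
|{\uparrow\downarrow\downarrow}\rangle+
|{\downarrow\uparrow\downarrow}\rangle+
|{\downarrow\downarrow\uparrow}\rangle)$.
It has $M_\alpha=C_\alpha(1,0)=J_\alpha/e_1$, and both relations reduce
to (\ref{sums}).

Because (\ref{two}) holds at all times, it holds separately for the
contribution of each energy level. The dynamical structure factors
$S_\alpha(q,E)$, the Fourier transforms of $C_\alpha(r,t)$, therefore
obey
\begin{equation}
S_z(q,E)=\frac{s(1+s)}{3-s}\,S_y(q,E)-\frac{s(1-s)}{3+s}\,S_x(q,E)
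\label{dsf}
\end{equation}
at every momentum $q$ and every energy $E>0$. The inelastic longitudinal
response is completely fixed by the transverse ones.

Long-range order follows at once. Take $0<s<1$, and perform the rotation
that makes the ground state positive. It turns
$\sigma^y_{j+r}\sigma^y_j$ into a matrix with non-negative entries, and
$\sigma^x_{j+r}\sigma^x_j$ into one whose entries have the same absolute
values. Thus $C_y(r,0)\ge|C_x(r,0)|$, and (\ref{two}) implies
\begin{equation}
C_z(r,0)\ \ge\ \mu(s)^2+\frac{8s^2}{9-s^2}\,C_y(r,0)\ \ge\ \mu(s)^2
\end{equation}
for every distance and every odd length.

The algebra ${\cal A}$ contains many other local operators. Fix $m<L$
consecutive sites. The $4^m$ operators that turn a word $v$ on these
sites into a word $v'$, and annihilate all other words, form a basis of
the operators there. Suppose that $F_{v'}(0)\ge F_v(0)+6$. Then for
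$h=0,2,4$ we have $F_{v'}(h)\ge F_{v'}(0)\ge F_v(6)\ge F_v(h)$, and so
$F_{v'}\ge F_v$ everywhere. By (\ref{mono}) and (\ref{null}), the
corresponding operator has zero expectation value in every ground state.
As $v$ runs over all words, $F_v(0)$ runs over the endpoints of all
walks with $m$ steps $\pm1$. Hence in this basis, {\em a fraction at
least $1/2-O(m^{-1/2})$ of the entries of the $m$-site reduced density
matrix vanish exactly}.

We next show that the factorization (\ref{ring}) determines the
spontaneous magnetization. The idea, borrowed from Cecotti and Vafa
\cite{CV}, is to follow the chiral operator as the coupling changes. By
the symmetry $s\to-s$ it suffices to take $0<s<1$. We choose
$n_x,n_z>0$, so that $n_z=1/\mu$, and fix the sign of $n_y$ so that $Y$
lowers. Let $g(s)$ be the $2\times2$ matrix with columns $|+\rangle$ and
$|-\rangle$, chosen to be smooth in $s$. With a dot denoting $d/ds$, put
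$\kappa=\dot g g^{-1}=\kappa_0+\sum_\alpha\kappa_\alpha\sigma^\alpha$,
and let $K$ be the sum of the copies of $\kappa$ on all sites. The
operation $\nabla O=\dot O-[K,O]$ differentiates the matrix elements
$O_{w'w}$. It obeys the product rule and annihilates $X_j$, and moreover
$\nabla P\in{\cal A}$. Differentiating $P^2=P$ gives $P(\nabla P)P=0$.
By (\ref{ring}),
$$
P\,\nabla(PX_1P)\,P=P(\nabla P)X_1P+PX_1(\nabla P)P=0 ,
$$
or equivalently
$$
P\,\frac{d(PX_1P)}{ds}\,P=[\,PKP,\ PX_1P\,].
$$
We insert $PX_1P=\sum_\alpha n_\alpha M_\alpha\tau^\alpha P$ and
$PKP=L(\kappa_0+\sum_\alpha\kappa_\alpha M_\alpha\tau^\alpha)P$, and use
$P\dot PP=0$ and $[\tau^\alpha,\tau^\beta]=2i^L\tau^\gamma$. The
equation $\dot X=[\kappa,X]$ reads
$\dot n_\gamma=2i(\kappa_\alpha n_\beta-\kappa_\beta n_\alpha)$, and
eliminates $\kappa$. We are left with
\begin{equation}
\frac{d}{ds}\big(n_\gamma M_\gamma\big)
=\epsilon L\,\dot n_\gamma\,M_\alpha M_\beta,\qquad
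\epsilon=(-1)^{(L-1)/2}.
\label{ode}
\end{equation}
Systems of this Euler-top type are familiar in connection with
Painlev\'e VI \cite{Hitchin}, as one would expect from refs.\
\cite{BM,HR}. We need only the signs of their coefficients.

Define $Z=n_zM_z$ and $W=\epsilon s\,n_zM_xM_y$. From (\ref{ns}) we have
$n_xn_y=\pm is\,n_z/3$ and
$$
\frac{\dot n_x}{n_x}=\frac{\rho}{2s},\qquad
\frac{\dot n_y}{n_y}=\frac{1}{2s\rho},\qquad
\frac{\dot n_z}{n_z}=\frac{8s}{(1-s^2)(9-s^2)},\qquad
\rho=\frac{(3+s)(1-s)}{(3-s)(1+s)} .
$$
Then (\ref{ode}) gives
\begin{equation}
\dot Z=\dot n_z\,\frac{L\mu W}{s},\qquad\quad
\dot W=\frac{LZ}{2}\left(\rho M_y^2+\rho^{-1}M_x^2\right).
\label{ZW}
\end{equation}
The $M_\alpha$ are analytic in $s$ because the doublet is isolated, and
at $s=0$ we have $Z=1$ and $W=0$. As long as $Z$ is positive, $W$ is
non-decreasing and so non-negative, and this in turn makes $Z$
non-decreasing. Thus $Z\ge1$ and $W\ge0$ on the whole interval. The
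second equation in (\ref{ZW}) now implies
$$
\dot W\ \ge\ L\,|M_xM_y|\ =\ \frac{L\mu W}{s}.
$$
We use this inequality twice. Together with the first equation and the
fact that $\dot n_z$ is increasing, it gives $Z-1\le\dot n_zW$.
Integrating it from $s$ to $s_1$, where $W(s_1)\le1/\mu(s_1)$, bounds
$W(s)$. The outcome is that for all odd $L\geq 3$ and $0<s<s_1<1$,
\begin{equation}
0\ \le\ M_z-\mu(s)\ \le\
\frac{8s}{(1-s^2)(9-s^2)\,\mu(s_1)}\,
\exp\left(-L\int_s^{s_1}\frac{\mu(u)}{u}\,du\right).
\label{bound}
\end{equation}
The magnetization therefore converges to (\ref{mu}) from above,
exponentially fast, throughout the ordered phase. At fixed $L$ and
$s_1$, the right-hand side is $O(s^{L+1})$ as $s\to0$. This is the
scale-free property, to precisely the order observed in ref.\ \cite{FH}.
In the ground state with $\tau^z=1$, the odd correlators in (\ref{main})
all equal $Z$. Thus as $L\to\infty$, every correlator of $X$ in this
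state tends to 1.

With open boundaries, the number $\mu$ appears exactly even in a
one-point function. Open chains with supersymmetric boundary fields were
studied in ref.\ \cite{HL2}, but we do not need the results obtained
there. We keep $0<s<1$ and the same $n_\alpha$, allow {\em any} length
$L\ge1$, and take
\begin{align}
H_{\rm open}&=\sum_{j=1}^{L-1}\sum_\alpha
J_\alpha\left(1-\sigma^\alpha_j\sigma^\alpha_{j+1}\right)+B_1+B_L,
\nonumber\\
B&=J_x+J_z+(J_y-J_x)\,n_x\sigma^x-(J_z-J_y)\,n_z\sigma^z .
\label{open}
\end{align}
The boundary term is Hermitian, and equals $(J_x+J_z)(1-X)-Y$. By
(\ref{bond}), $H_{\rm open}$ changes a word only by the moves
(\ref{moves}), provided that we imagine a frozen letter $+$ beyond each
end. We thus close the word into a ring of odd length by adding one or
two frozen letters $+$, and define $D$ as the winding number of this
ring. Then $H_{\rm open}$ never lowers $D$. The block with $D=0$ now
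consists of the single word ${+}\cdots{+}$, where $H_{\rm open}$ has
diagonal element zero and $X_j=1$.

Zero is again the lowest eigenvalue. Choose the basis in which
$\sigma^x$ is diagonal and $\sigma^z$ has non-negative entries. The
non-zero off-diagonal elements of $H_{\rm open}$ are then
$-(J_z\pm J_y)$ and negative multiples of $(J_z-J_y)n_z$. They are all
negative and connect all states, so the ground state is unique. As
$s\to0$ we have $B\to9(1-\sigma^z)$, and the limiting Hamiltonian has a
unique ground state of energy zero. The continuity argument and the
proof of (\ref{null}) now go through unchanged, with $P$ of rank one.
They give
\begin{equation}
\big\langle X_{j_1}(t_1)\cdots X_{j_k}(t_k)\big\rangle_{\rm open}=1
\qquad\text{for all }k.
\end{equation}
Since $n_y$ is imaginary, the real part of the case $k=1$ is
\begin{equation}
\langle\sigma^z_j\rangle_{\rm open}
+\left(\frac{s(1-s)}{3+s}\right)^{1/2}
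\langle\sigma^x_j\rangle_{\rm open}
=3\left(\frac{1-s^2}{9-s^2}\right)^{1/2}.
\label{profile}
\end{equation}
This holds at every site $j$ of a chain of any length, with no
finite-size correction at all.

The triangular structure also extends to the eight-vertex model
\cite{Baxbook}. We return to periodic boundary conditions and odd
$L\ge3$. The transfer matrix for positive weights $a,b,c,d$ is
$$
T={\rm tr}_0\,(R_{0L}\cdots R_{01}),\qquad
R=\omega_0+\sum_\alpha\omega_\alpha\,\sigma^\alpha\otimes\sigma^\alpha,
$$
where $\omega_{0},\omega_{z}=(a\pm b)/2$ and
$\omega_{x},\omega_{y}=(c\pm d)/2$. By Sutherland's theorem
\cite{Sutherland}, $T$ commutes with (\ref{H}) for
$$
J_x=\frac{ab+cd}{2},\qquad J_y=\frac{ab-cd}{2},\qquad
J_z=\frac{a^2+b^2-c^2-d^2}{4}.
$$
These couplings lie on our line when
$(a^2+ab)(b^2+ab)=(c^2+ab)(d^2+ab)$. They are then a positive multiple
of (\ref{Js}) with $s=-3ab/(cd)$, and we assume $s\ne-1,-3$. We use this
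normalization of the $J_\alpha$ in the definitions above, so that
$\omega_\alpha^2=\omega_0^2+J_\alpha-e_1$.

By (\ref{ladder}),
$\sigma^\alpha=n_\alpha[X+Y/J_\alpha+(J_\alpha-e_1)N]$. The elements of
$R$ in the basis $|\pm\rangle$ of its second factor are therefore the
following $2\times2$ matrices acting on its first factor:
$$
R_{++}=\omega_0+\widetilde X,\qquad R_{--}=\omega_0-\widetilde X,\qquad
R_{-+}=\widetilde N,\qquad R_{+-}=2\widetilde Y .
$$
The tilde means that each $\sigma^\alpha$ is replaced by
$\omega_\alpha\sigma^\alpha$. The sums (\ref{sums}) give
$\widetilde X^2=\omega_0^2$ and
$\widetilde N^2=\{\widetilde X,\widetilde Y\}=0$. Let $U_0$, $U_1$ and
$U_2$ be the images of $R_{++}$, $R_{--}$ and $R_{-+}$. Then
\begin{equation}
R_{--}U_0=R_{++}U_1=R_{-+}U_2=0,\qquad
R_{+-}U_0\subset U_1,\qquad R_{+-}U_1\subset U_0 .
\label{lines}
\end{equation}
For two heights of opposite parity, define a subspace $U(h,h')$ to be
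$\mathbb C^2$ if $h'>h$, to be $U_{h}$ (with the index taken modulo 3)
if $h'=h-1$, and to be zero if $h'\le h-3$. We claim that for any
letters $u$ and $u'$,
\begin{equation}
R_{u'u}\,U(h,h')\subset U\big(f_u(h),f_{u'}(h')\big).
\label{face}
\end{equation}
There is nothing to prove if the subspace on the left is zero or the one
on the right is $\mathbb C^2$. The table below lists the remaining cases,
together with the matrix $R_{u'u}$ that (\ref{f}) assigns to each:
$$
\begin{array}{c|c|ccc|c}
h'-h & \text{steps of }h,\,h' & h\equiv0 & h\equiv1 & h\equiv2 &
\text{required}\\ \hline
+1 & \text{up, down}   & R_{--} & R_{-+} & R_{++} & \mathbb C^2\to U_{h+1}\\
-1 & \text{up, up}     & R_{+-} & R_{-+} & R_{++} & U_h\to U_{h+1}\\
-1 & \text{down, down} & R_{-+} & R_{+-} & R_{--} & U_h\to U_{h-1}\\
-1 & \text{up, down}   & R_{--} & R_{++} & R_{-+} & U_h\to 0
\end{array}
$$
Every entry follows from (\ref{lines}) or from the definition of the
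$U_i$.

Now suppose that $T_{w'w}={\rm tr}\,G\ne0$, where
$G=R_{w'_Lw_L}\cdots R_{w'_1w_1}$. Then no power of $G$ vanishes.
Iterating (\ref{face}) from $(h,h')=(0,1)$ shows that
$(F_{w'})^k(1)\ge(F_w)^k(0)-1$ for all $k$, and so $D(w')\ge D(w)$. Thus
$T\in{\cal A}$. We have ${\rm tr}\,R_{\pm\pm}^L=(2\omega_0)^L$, while
odd powers of the traceless matrices $R_{\pm\mp}$ are traceless. Hence
$\phi(T)=(a+b)^L$, and (\ref{null}) gives $TP=(a+b)^LP$. This is
Stroganov's eigenvalue, first established in ref.\ \cite{HL1}. In each
sector of $\tau^z$, both $T$ and the ground state have positive entries
in the $\sigma^z$ basis. The powers of $\widehat T=T/(a+b)^L$ therefore
converge to $P$. On an infinitely long cylinder, the correlator of $X$
inserted on any $k$ vertical edges is then
$$
P\,X_{j_1}\widehat T^{\,m_1}X_{j_2}\widehat T^{\,m_2}\cdots X_{j_k}P,
$$
where the $m_i\ge0$ are the vertical separations. Since
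$\phi(\widehat T)=1$, this equals the right-hand side of (\ref{main}),
wherever the edges are.

We have shown that the supersymmetric XYZ chain has an exact chiral ring
on the lattice. This explains why its magnetization is so simple:
(\ref{mu}) is the reciprocal of the coefficient of $\sigma^z$ in $X$.
Two ingredients of the argument have well-known relatives. The heights
modulo 3 recall Baxter's vertex--face correspondence \cite{Baxter73},
and the splitting off of a trivial block recalls the quantum-group
restriction of the XXZ chain at roots of unity \cite{PS}. Several
questions remain. Equation (\ref{two}) is one relation among three
correlators, and does not determine them separately. On a periodic chain
of even length the block with $D=0$ is large, and our argument does not
apply. We also have not addressed the formulas of ref.\ \cite{FH} for
the individual nearest-neighbor correlators, the gap, or the staggered
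fermion chain. That chain is believed to have the same scaling limit,
and it would be very interesting to find its analog of $X$.

\end{document}
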